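\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\pl}{\mathrm{polylog}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Post-selection inference for the lasso\\ with an arbitrary data-driven penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Selective p-values and confidence intervals for the lasso are derived for a fixed penalty, but in practice the penalty is chosen from the data. We show that when many variables are selected this choice needs no correction, whatever rule is used, provided that each interval conditions only on the inclusion of its own variable. The reason is that the pivots of the selected variables have a nearly uniform empirical distribution, simultaneously along the lasso path. For Gaussian regression we give a finite-sample bound with the optimal square-root order in the number of selected variables. We then prove an asymptotic version for $\ell_1$-penalized likelihoods with $p\gg n$, including logistic regression and Cox's model. It uses no randomization and no screening assumption. Polyhedral intervals do not have this property: at every model size there can be a penalty at which all of them miss.
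\end{abstract}

\section{Introduction}

Conditional inference after the lasso is well developed when the penalty $\lambda$ is fixed in advance. \citet{lee} gave exact intervals for Gaussian regression. \citet{TT} carried the construction to $\ell_1$-penalized likelihoods, for a fixed number of features and assuming that the lasso retains every true variable. They singled out the choice of $\lambda$ as a major open problem. Their simulations, which treated the cross-validated penalty as fixed, gave mixed evidence: the p-values looked valid for logistic regression and were anti-conservative for the Cox model.

In this paper we show when tuning can be ignored. We use the pivot of \citet{LMT}, which conditions only on the event that the variable under study is selected. Suppose that the lasso selects $R(\lambda)$ variables and that we report a $1-\alpha$ interval for each. In Gaussian regression, with high probability and for all $\lambda$ at once,
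\[
\#\{\text{reported intervals that miss}\}=\alpha R(\lambda)+O\bigl(\ell\sqrt{K R(\lambda)}+K\ell^2\bigr),
\]
where $K$ measures collinearity and $\ell$ is a logarithmic factor (Result \ref{res:gauss}). The analyst may therefore choose $\lambda$ by cross-validation, by an information criterion, or after looking at the intervals. Conditional coverage also survives, with few exceptions. If $\lambda$ is chosen from a grid, the expected number of reported intervals whose conditional coverage is off by a given amount is bounded in terms of $K$ and the grid size alone (Result \ref{res:cond}). Our main result extends these conclusions to likelihood models with $p\gg n$ and sparsity up to nearly $\sqrt n$ (Results \ref{res:main} and \ref{res:ex}).

Earlier treatments of tuning add the tuning rule to the selection event. \citet{loftus} and \citet{duy} do this for Gaussian cross-validation, and \citet{shen} for hold-out validation in a linearized generalized linear model. \citet{markovic} and \citet{he} use randomization and sampling. These methods need to know the rule. Arbitrary selection can instead be handled by widening every interval \citep{berk,xu}, and non-Gaussian responses by adding noise before selection \citep{tian,perry}. The closest results that are uniform in $\lambda$ are those of \citet{MM} and \citet{CMW}. They describe the lasso and debiased lasso across all $p$ coordinates, for the linear model with a Gaussian design and $p$ proportional to $n$. We treat fixed designs and general likelihoods, and our errors are small relative to $R(\lambda)$, which may be a vanishing fraction of $p$. To our knowledge no earlier result justifies selective intervals after unspecified tuning in logistic or Cox regression.

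The choice of pivot matters. \citet{ota} shows that the fraction of polyhedral intervals that cover does not concentrate, even at a fixed penalty. For a simple example, take features with pairwise correlation $0.2$. Then $K=1.25$ for every $p$, yet an analyst who tunes freely can make all the polyhedral intervals miss, at any model size (Result \ref{res:poly}).

Section \ref{sec:proc} describes the procedure. Section \ref{sec:gauss} gives the Gaussian theory and Section \ref{sec:lik} the theory for general likelihoods. Section \ref{sec:ex} verifies the assumptions for logistic regression and the Cox model, and Section \ref{sec:disc} discusses limitations. The longer proofs are in the Appendix.

\section{Post-selection inference conditional on inclusion}
\label{sec:proc}

Let $L$ be a negative log-likelihood on $\R^p$ that is convex, twice continuously differentiable and bounded below. For $\lambda>0$ let $\hat M(\lambda)$ be the support of a minimizer of
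\begin{equation}
L(t)+\lambda\|t\|_1. \label{eq:obj}
\end{equation}
Let $\hat t^{(j)}$ minimize \eqref{eq:obj} subject to $t_j=0$, and define the leave-one-variable-out score
\[
T_j(\lambda)=-\partial_jL(\hat t^{(j)}).
\]
The gradient of $L$ is constant on the solution set of each of these problems, so $T_j$ is well defined. By the KKT conditions, $j$ is selected if $|T_j(\lambda)|>\lambda$ and is not selected if $|T_j(\lambda)|<\lambda$. We write $|\cdot|$ for the Euclidean norm, $e_j$ for the coordinate vectors, $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\bPhi=1-\Phi$.

\subsection{The Gaussian case}
\label{sec:review}

Let $y\sim N(\mu,I_n)$, let $X$ be fixed with linearly independent columns of unit length, and let $L(t)=|y-Xt|^2/2$. Put
\[
H=X^TX,\quad \Omega=H^{-1},\quad \sigma_j^2=\Omega_{jj},\quad Z=\Omega X^Ty,\quad \theta=\Omega X^T\mu .
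\]
The target is the full-model coefficient $\theta_j$, and $\mu$ is arbitrary. Define
\[
\xi_j=(Z_j-\theta_j)/\sigma_j,\qquad A_j=\sigma_jT_j(\lambda)-\xi_j,\qquad v_j=X\Omega e_j/\sigma_j .
\]
Then $|v_j|=1$, $\xi_j=v_j^T(y-\mu)$ and $X^Tv_j=e_j/\sigma_j$. Moving $y$ along $v_j$ leaves $\hat t^{(j)}$ unchanged and changes $\sigma_jT_j$ and $\xi_j$ at the same rate. So $A_j$ is constant along $v_j$ and independent of $\xi_j$. Variable $j$ is selected exactly when $|\xi_j+A_j|>\sigma_j\lambda$. With $G\sim N(0,1)$, let
\[
U(\xi,a,c)=\P\bigl(G\le\xi\ \big|\ |G+a|>c\bigr).
\]
For a hypothesized value $\vartheta$ of $\theta_j$, set
\begin{equation}
U_j(\lambda;\vartheta)=U\bigl(\xi,\ \sigma_jT_j(\lambda)-\xi,\ \sigma_j\lambda\bigr),\qquad \xi=(Z_j-\vartheta)/\sigma_j. \label{eq:pivot}
\end{equation}
For fixed $\lambda$, the pivot $U_j(\lambda)=U_j(\lambda;\theta_j)$ is uniform given $j\in\hat M(\lambda)$. This is the construction of \citet{LMT}. The pivot decreases in $\vartheta$, and the reported interval is
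\[
C_j(\lambda)=\{\vartheta:\ \alpha/2<U_j(\lambda;\vartheta)\le1-\alpha/2\}.
\]
It tends to the classical interval as $|T_j|-\lambda\to\infty$. Since $\P(|G+a|>c)\ge2\bPhi(c)$, it always lies within $Z_j\pm\sigma_j\{\sigma_j^2\lambda^2+2\log(1/\alpha)\}^{1/2}$.

For a nonrandom set $J\subset\{1,\dots,p\}$, let $R_J(\lambda)=|J\cap\hat M(\lambda)|$ and
\[
D_J(\lambda)=\sup_{0\le u\le1}\Bigl|\#\{j\in J\cap\hat M(\lambda):U_j(\lambda)\le u\}-uR_J(\lambda)\Bigr| .
\]
We drop $J$ when it contains all the variables. For every $\alpha$, the number of reported intervals in $J$ that miss is within $2D_J(\lambda)$ of $\alpha R_J(\lambda)$.

\subsection{Details of the procedure for likelihood models}
\label{sec:details}

For a model with $n$ observations and parameter $\beta$ we work with $\theta=\sqrt n\beta$. Thus $L(t)$ is the negative log-likelihood at $t/\sqrt n$, and our $\lambda$ is the usual penalty divided by $\sqrt n$. Put $\ell=\log(np)$ and fix a model size $k$.
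\begin{enumerate}
\item Compute the path down to any penalty $\lambda_0\in(0,\ell]$ whose fit $\hat t_0$ has at most $k$ nonzero entries. The value $\lambda_0$ may depend on the data. Call $\lambda$ \emph{admissible} if $\lambda_0+1/\ell\le\lambda\le\ell$.
\item Choose an admissible $\hat\lambda$ in any way.
\item With $\hat H=\nabla^2L(\hat t_0)$, compute for each selected $j$
\[
\hat\omega_j\in\mathop{\rm argmin}_{\|\omega\|_1\le\ell\sqrt k}\ \tfrac12\omega^T\hat H\omega-e_j^T\omega+k^{-1/2}n^{-1/4}\|\omega\|_1,
\]
and set $Z_j=\hat t_{0,j}-\hat\omega_j^T\nabla L(\hat t_0)$ and $\hat\sigma_j^2=e_j^T\hat\omega_j$.
\item Compute $T_j(\hat\lambda)$ by one refit. Report $C_j(\hat\lambda)$, using this $Z_j$ and $\hat\sigma_j$ in \eqref{eq:pivot}.
\end{enumerate}
Step 3 is a version of the debiased lasso \citep{zhang,vdg,JM}. We use it only through \eqref{eq:debias} below, so any estimator with that property may be substituted. The variables reported are exactly those chosen by the ordinary lasso.

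\section{Finite-sample theory for Gaussian regression}
\label{sec:gauss}

\subsection{Validity along the path}

In the setting of Section \ref{sec:review}, let $\nu=\max_j\sigma_j^2$ be the largest variance inflation factor. Let $\rho$ be the largest eigenvalue of the correlation matrix of $Z$, and put $K=\nu\rho$.

The $j$th term of the sum in $D_J$ has mean zero along the direction $v_j$. Solving Stein's equation along each direction therefore writes the sum as $\operatorname{div}V-(y-\mu)^TV$ for a vector field $V$. The squared norms of $V$ and of its Jacobian turn out to be governed by the number of selected variables, not by $p$. An exponential inequality then lets us take a union over penalties. This gives the following.

\begin{result}\label{res:gauss}
There is an absolute constant $C$ such that for all $X$, $\mu$, $J$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}
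D_J(\lambda)\le C\bigl\{\ell\sqrt{KR_J(\lambda)}+K\ell^2\bigr\} \label{eq:gauss}
\end{equation}
holds in either of the following forms:
\begin{enumerate}
\item[(a)] for all $\lambda$ in a fixed finite grid $\mathcal L$, with $\ell=\log\{|\mathcal L|(2+R_J(\lambda))/\delta\}$;
\item[(b)] for all $\lambda>0$, with $\ell=\log\{p(2+\|X^T\mu\|_\infty)/\delta\}$.
\end{enumerate}
\end{result}

Since $J$ is arbitrary, we can apply this to the set of variables whose coverage is harmed by tuning.

\begin{result}\label{res:cond}
Let $\hat\lambda$ be any random element of $\mathcal L$ and let $\gamma\in(0,1)$. Let $\mathcal B$ be the set of $j$ for which
$\P\{\theta_j\in C_j(\hat\lambda)\mid j\in\hat M(\hat\lambda)\}$ differs from $1-\alpha$ by more than $\gamma$. Then
\[
\E\,|\mathcal B\cap\hat M(\hat\lambda)|\le CK\gamma^{-2}\log^2(2K|\mathcal L|/\gamma).
\]
\end{result}

\medskip\noindent{\bf Remark A.} We always have $K\le\lambda_{\min}(H)^{-2}$, and $K=1/(1-r)$ for features with common correlation $r\ge0$. No sparsity is assumed, and $p$ may be proportional to $n$.

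\medskip\noindent{\bf Remark B.} The order $\sqrt R$ cannot be improved. In an orthogonal design with $\lambda$ fixed, the pivots are independent and uniform given the selected set. Nor can tuning be ignored when few variables are selected. Take $p=1$ and $\theta=0$. Consider a rule that uses $\lambda=1$ with probability $q(|Z|)$ and otherwise selects nothing, where $q$ increases to one. As $\alpha\to0$, its conditional miscoverage divided by $\alpha$ tends to $1/\E\{q(|Z|)\mid |Z|>1\}$, which can be arbitrarily large. This is consistent with the excess of small p-values that \citet{TT} saw under the global null.

\medskip\noindent{\bf Remark C.} Take $J=\{j:\theta_j=0\}$. Suppose that the Benjamini--Hochberg rule at level $q$ is applied to the two-sided selective p-values and makes $r\ge1$ rejections. Then its false discovery proportion is at most $q+2D_J(\hat\lambda)/r$.

\subsection{The polyhedral intervals}

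Consider now the equal-tailed intervals of \citet{lee}, which condition on the active set and signs. The intervals of \citet{TT} reduce to these in the Gaussian case.

Between knots, the active coefficients and inactive scores are affine in $(y,\lambda)$, with linearly independent coefficient vectors in $y$. So almost surely one variable enters or leaves at each knot, and every size from $1$ to $p$ is reached by an entry. Let variable $l$ enter at $\lambda^*$, giving the model $M$. As $\lambda\uparrow\lambda^*$ its coefficient tends to zero, while the other active coefficients stay away from zero.

The polyhedral pivot for $j\in M$ varies $y$ along $X_MH_{MM}^{-1}e_j$. This moves the active coefficients along $H_{MM}^{-1}e_j$ and leaves the inactive scores fixed. If $(H_{MM}^{-1})_{lj}\ne0$, one truncation limit tends to the observed statistic and the other does not. The pivot then tends to $0$ or $1$, and we have proved the following.

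\begin{result}\label{res:poly}
Suppose that no matrix $H_{MM}^{-1}$ has a zero entry, as for equicorrelated features with $r>0$. Almost surely, for each $s\in\{1,\dots,p\}$ there is a penalty at which $s$ variables are selected and all $s$ polyhedral intervals miss their targets.
\end{result}

\section{General likelihoods in high dimensions}
\label{sec:lik}

\subsection{The model and assumptions}

Let $n\to\infty$, with $p$, $k\ge1$, $\theta$ and the information matrix $H$ depending on $n$, and with $\ell=\log(np)$. We write $\pl$ for a quantity bounded by a fixed power of $\ell$. A quantity is \emph{negligible} if it is $o(\ell^{-a})$ for every fixed $a$. Let $\kappa>1$ be a constant.
\begin{enumerate}
\item[(A)] $\kappa^{-1}I\preceq H\preceq I$. The vector $\theta$ and the columns of $\Omega=H^{-1}$ have at most $k$ nonzero entries, and $k/\sqrt n$ is negligible.
\item[(B)] There are i.i.d.\ centered vectors $s_i$ with covariance $H$ and $\|v^Ts_i\|_{\psi_1}\le\kappa|v|$ for all $v$, such that $S=n^{-1/2}\sum_is_i$ satisfies $\|\nabla L(\theta)+S\|_\infty\le\pl/\sqrt n$ with probability $1-O(1/n)$.
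\item[(C)] For each fixed $a$, the following holds with probability $1-O(1/n)$. Whenever $\|t-\theta\|_0\le k\ell^a$ and $|t-\theta|\le\sqrt k\,\ell^a$, every principal submatrix of $\nabla^2L(t)-H$ of order at most $k\ell^a$ has operator norm at most $\pl\cdot\sqrt{k/n}$.
\end{enumerate}
The upper bound on $H$ is a choice of units. Condition (A) is the usual setting for the debiased lasso, up to logarithms. It allows, for example, $k=n^{0.49}$ and $p$ equal to any power of $n$. Nothing is assumed about the size of the nonzero coefficients, and the lasso may miss any of them.

\subsection{Asymptotics of the pivots}

When $p>n$ the score need not be close to any Gaussian vector, and the independence used in Section \ref{sec:review} is lost. We proceed differently. We first replace the lasso by a smoothed quadratic problem whose solution is still sparse. We then show that removing one observation changes each score $T_j$ linearly, with error $o(n^{-1/2})$. This yields an approximate Stein identity with a \emph{relative} error, which is needed because most variables are selected with very small probability. The identity bounds a moment generating function, and a union bound over $\lambda$ gives our main result.

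\begin{result}\label{res:main}
Assume (A)--(C) and use the procedure of Section \ref{sec:details}. There is an absolute constant $a$ such that, with probability $1-O(1/n)$ uniformly in $J$,
\[
D_J(\lambda)\le R_J(\lambda)/\ell+\ell^{a}\qquad\text{for all admissible }\lambda .
\]
In particular, let $\hat\lambda$ be any choice that, with probability tending to one, is admissible and has $R(\hat\lambda)\ge\ell^{a+1}$. Then the fraction of reported intervals that miss tends to $\alpha$ in probability.
\end{result}

\medskip\noindent{\bf Remark D.} The analogue of Result \ref{res:cond} follows. Suppose that nothing is reported if $\hat\lambda$ is inadmissible or $R(\hat\lambda)>n$. Fix $\gamma>0$. Let $J$ contain the variables whose coverage, given that they are reported, is below $1-\alpha-\gamma$, and let $R_J$ count those reported. Taking expectations in Result \ref{res:main} gives $\gamma\,\E R_J\le2\E R_J/\ell+2\ell^a+O(1)$, so $\E R_J=O(\ell^a)$. The same holds for overcoverage. Remark C also applies unchanged.

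\section{Examples}
\label{sec:ex}

Let the observations be i.i.d., with feature vectors satisfying $\|v^Tx_i\|_{\psi_2}\le\kappa|v|$ for all $v$. Their distribution is otherwise unknown. We consider two models.
\begin{itemize}
\item \emph{Logistic regression.} Here $\P(y_i=1\mid x_i)=\varsigma(x_i^T\beta)$, where $\varsigma$ is the logistic function, and $H=\E[\varsigma'(x_i^T\beta)x_ix_i^T]$.
\item \emph{The Cox model.} The cumulative hazard is $\Lambda_0(s)e^{x_i^T\beta}$, with $\Lambda_0$ absolutely continuous, and censoring is independent of the event time given $x_i$. We observe a follow-up time $O_i\le1$ and an event indicator $d_i$. We assume $\P(O_i=1)\ge1/\kappa$ and $|x_i^T\beta|\le\kappa$. The loss is the negative log partial likelihood. With $r_i(s)=1\{O_i\ge s\}e^{x_i^T\beta}$ and $\bar x=\E[r_ix_i]/\E r_i$, the information is $H=\E\int_0^1(x_i-\bar x)(x_i-\bar x)^Tr_i\,d\Lambda_0$.
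\end{itemize}

\begin{result}\label{res:ex}
In both models, (A) implies (B) and (C), after enlarging $\kappa$. Hence Result \ref{res:main} applies.
\end{result}

\begin{proof}
Let $q=k\ell^a$. All bounds below hold with probability $1-O(1/n)$. We use the standard bound for i.i.d.\ sub-Gaussian vectors in $\R^q$: their empirical second moment matrix over $m$ observations is within $C\{\sqrt{(q+s)/m}+(q+s)/m\}$ of its mean, except with probability $2e^{-s}$ \citep[Remark 5.40]{versh}. A union bound gives two consequences.

(i) For such vectors in $\R^p$, all $q\times q$ principal submatrices of the empirical second moment matrix are within $C\sqrt{q\ell/n}$ of their means.

(ii) For every $m$, all $m\times q$ submatrices of the design have squared norm at most $C(m+q)\ell$. So for every $q$-sparse unit vector $v$, the $m$th largest of the $(x_i^Tv)^2$ is at most $C\ell(1+q/m)$. Summing over $m$ gives $n^{-1}\sum_i|x_i^Tv|^3\le C\ell^{3/2}$, because $q^{3/2}\le n$.

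\emph{Logistic regression.} Condition (B) holds with $s_i=x_i\{y_i-\varsigma(x_i^T\beta)\}$ and no remainder. At $t=\theta$, (C) follows from (i). Since $|\varsigma''|\le1$, H\"older's inequality and (ii) give
\begin{equation}
|v^T\{\nabla^2L(t)-\nabla^2L(\theta)\}v|\le C\ell^{3/2}|t-\theta|/\sqrt n \label{eq:third}
\end{equation}
when $v$ and $t-\theta$ are $q$-sparse and $|v|=1$. This proves (C).

\emph{The Cox model.} The assumptions bound $\Lambda_0(1)$, $1/\E r_i(s)$ and $|\bar x(s)|$. Let $M_i$ be the counting process martingales and put $s_i=\int(x_i-\bar x)\,dM_i$. These vectors are sub-Gaussian with covariance $H$. Let $\bar x_n=\sum_ir_ix_i/\sum_ir_i$, and let $\hat\Lambda(s)=\sum_{O_i\le s}d_i/\sum_jr_j(O_i)$. Uniform deviation bounds for weighted empirical distribution functions give
\[
\sup_s\|\bar x_n-\bar x\|_\infty+\sup_s|\hat\Lambda-\Lambda_0|\le C\ell/\sqrt n .
\]
We have $\nabla L(\theta)+S=n^{-1/2}\sum_i\int(\bar x_n-\bar x)\,dM_i$. Truncate the predictable integrand at $C\ell/\sqrt n$. Each coordinate of the sum is then a martingale with jumps at most $C\ell/\sqrt n$ and predictable variation at most $C\ell^2$. Bernstein's inequality for martingales bounds all coordinates by $C\ell^{3/2}$, which proves (B).

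Next,
\[
\nabla^2L(\theta)=\frac1n\sum_i\hat\Lambda(O_i)e^{x_i^T\beta}x_ix_i^T-\frac1n\sum_id_i\,\bar x_n(O_i)\bar x_n(O_i)^T .
\]
Replacing $\hat\Lambda$ and $\bar x_n$ by $\Lambda_0$ and $\bar x$ changes each $q\times q$ submatrix by $O(\ell\sqrt{q/n})$. What remains has mean $H$, and (i) applies to each of its two terms. For $t$ as in (C), $\max_i|x_i^T(t-\theta)|/\sqrt n\to0$, so all normalized risk-set weights are $O(1/n)$. Third derivatives of $L$ are $n^{-3/2}$ times sums of at most $n$ third cumulants under these weights. So (ii) gives \eqref{eq:third} again.
\end{proof}

\section{Discussion}
\label{sec:disc}

When the selected set is large, intervals that condition on inclusion can be used after any tuning of the lasso, and they need not be lengthened. Remark B shows that a large selected set is needed. Result \ref{res:poly} shows that the same is false for polyhedral intervals.

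The guarantee has limits. It controls the realized coverage proportion, and the conditional coverage of all but a few reported variables. It is not conditional on the whole model. The target is the full-model coefficient, which agrees with that of \citet{TT} under their screening assumption. We do not prove that cross-validation selects many variables, or that its unrestricted minimizer is admissible, although both can be seen from the output. The constants and logarithmic powers are not optimized, and we report no simulations. Likelihood models with $k\gg\sqrt n$, and the graphical lasso, are not treated here.

\section*{Appendix}

We write $A\lesssim B$ for $A\le CB$. The constant is absolute in the Gaussian case, and may depend on $\kappa$ in the proof of Result \ref{res:main}.

\subsection*{The truncated normal law and Stein's equation}

Fix $c\ge0$ and define
\[
\mathcal S_a=\{\xi:|\xi+a|>c\},\quad \pi(a)=\P(G\in\mathcal S_a),\quad b=(c-|a|)_+,\quad w(\xi,a)=\frac{\varphi(|\xi|\vee b)}{\varphi(\xi)} .
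\]
Thus $w=\exp\{-(b^2-\xi^2)_+/2\}$. We have $w=1$ on $\mathcal S_a$, and $\varphi(b)\lesssim w\le1$ everywhere. Also $\bPhi(b)\le\pi\le2\bPhi(b)$, and $\bPhi(x)\asymp\varphi(x)/(1+x)$ for $x\ge0$. The numerator and denominator of $U$ have partial derivatives $O(\varphi(b))$ in $(\xi,a,c)$. These facts and direct integration give
\begin{equation}
|\nabla U|\lesssim1+b,\qquad \int w^2\varphi\,d\xi\lesssim\pi,\qquad \int w\varphi\,d\xi\lesssim(1+b)\varphi(b). \label{eq:facts}
\end{equation}
For bounded $f(\xi,a)$ put $\bar f(a)=\int f\varphi\,d\xi$ and
\begin{equation}
F(\xi,a)=\frac1{\varphi(\xi)}\int_{-\infty}^\xi(f-\bar f)\varphi=-\frac1{\varphi(\xi)}\int_\xi^\infty(f-\bar f)\varphi,
\qquad\text{so that}\quad \partial_\xi F-\xi F=f-\bar f. \label{eq:stein}
\end{equation}
Call $f$ \emph{regular} if $0\le f\lesssim w^2$ and, for each $x\ge0$, the integrals $\int_x^\infty f\varphi$ and $\int_{-\infty}^{-x}f\varphi$ are locally Lipschitz in $a$ with derivative $O(\varphi(x\vee b))$.

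\begin{lemma}\label{lem:reg}
The following functions are regular, uniformly in $c$, $u\in[0,1]$ and $0<\tau\le1/(1+c)$:
\[
w^2,\qquad f_u=1\{\xi\in\mathcal S_a,\ U\le u\},\qquad h_\tau=1\{||\xi+a|-c|\le\tau\}.
\]
Also $\bar f_u=u\pi$ and $\bar h_\tau\le2\tau$. If $f$ is regular, then for all $z,z'\in\R^2$,
\[
|F(z)|\lesssim w(z),\qquad |F(z)-F(z')|\lesssim\{w(z)+w(z')\}|z-z'| .
\]
\end{lemma}

\begin{proof}
For $w^2$, use $|\partial_aw^2|\le2bw^21\{|\xi|<b\}$ and \eqref{eq:facts}.

For $f_u$, let $m_+$ and $m_-$ be the Gaussian masses of $\mathcal S_a$ in $[x,\infty)$ and $(-\infty,-x]$. Then $m_\pm\le\bPhi(x\vee b)$ and $|\partial_am_\pm|\le2\varphi(x\vee b)$. The two integrals equal $\{m_+-(1-u)\pi\}_+$ and $\min(m_-,u\pi)$. The derivative of $\pi$ enters the second only where $u\pi\le m_-$. There $u|\pi'|\lesssim(1+b)u\pi\lesssim\varphi(x\vee b)$. The first is handled in the same way.

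The support of $h_\tau$ consists of at most two intervals, on which $|\xi|\ge b-\tau$. Since $b\tau\le1$, we have $w\gtrsim1$ there, and the density at any endpoint with $|\xi|\ge x$ is $O(\varphi(x\vee b))$. The values of the means are immediate.

Now let $f$ be regular. Then $\bar f\lesssim\bPhi(b)$ and $|\bar f'|\lesssim\varphi(b)$. Put $m(z)=1+|\xi|\vee b$. Using in \eqref{eq:stein} the tail that points away from zero, we get
\[
|F|\lesssim\bPhi(|\xi|\vee b)/\varphi(\xi)\lesssim w/m,\qquad |\partial_aF|\lesssim w .
\]
Stein's equation then gives $|\partial_\xi F|\lesssim w$. If $|z-z'|$ is at least both $1/m(z)$ and $1/m(z')$, the last claim follows from the bound on $|F|$. Otherwise, say $|z-z'|<1/m(z)$. On the ball of radius $1/m(z)$ about $z$ we have $w\asymp w(z)$, and we integrate the derivative bounds.
\end{proof}

\subsection*{Proofs of Results \ref{res:gauss} and \ref{res:cond}}

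The next lemma is an exponential counterpart of the second order Stein formula of \citet{BZ}. The change of variables is a known device; \citet[Appendix B]{chen} use it for globally Lipschitz fields. We need a version in which the bounds hold only on a set.

\begin{lemma}\label{lem:div}
Let $g\sim N(0,I_n)$ and let $V:\R^n\to\R^n$ be locally Lipschitz. Suppose that on a measurable set $\mathcal E$ the map $V$ is $v$-Lipschitz, $|V|\le v$, and $\|\nabla V\|_{HS}\le v$ almost everywhere. Then for $s>0$,
\[
\P\{g\in\mathcal E,\ |g^TV(g)-\operatorname{div}V(g)|>v(2s+1)\}\le2e^{-s}.
\]
\end{lemma}

\begin{proof}
For $r=\pm1/(2v)$, the map $g\mapsto g+rV(g)$ is injective on $\mathcal E$. Its image has Gaussian measure at most one, so the area formula gives
\[
\E\bigl[1_{\mathcal E}\,|\det(I+r\nabla V)|\exp(-rg^TV-r^2|V|^2/2)\bigr]\le1 .
\]
The eigenvalues $\zeta_i$ of $r\nabla V$ satisfy $\sum|\zeta_i|^2\le1/4$, and $|\log(1+\zeta_i)-\zeta_i|\le|\zeta_i|^2$. So the determinant is at least $\exp(r\operatorname{div}V-1/4)$. Therefore $\E[1_{\mathcal E}\exp\{-r(g^TV-\operatorname{div}V)\}]\le e^{3/8}$, and Markov's inequality finishes the proof.
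\end{proof}

\emph{One penalty.} Sums run over $J$, and a subscript $j$ means evaluation at $(\xi_j,A_j)$ with $c=\sigma_j\lambda$. Put $N=\sum w_j^2$, $\Pi=\sum\pi_j$ and $R=R_J(\lambda)$, and note that $R\le N$.

The residual $y-X\hat t^{(j)}$ is the projection of $y$ onto a convex set. So $T_j$ is $1$-Lipschitz in $y$, and $(\xi_j,A_j)$ is $3\sqrt\nu$-Lipschitz. For regular $f$ take $g=y-\mu$ and $V=\sum F_jv_j$. Since $A_j$ is constant along $v_j$,
\[
\operatorname{div}V-g^TV=\sum(f_j-\bar f_j)\quad\text{almost everywhere.}
\]
The Gram matrix of the $v_j$ has norm $\rho$. By Lemma \ref{lem:reg},
\[
|V|^2\lesssim\rho N,\qquad\|\nabla V\|_{HS}^2\lesssim KN,\qquad |V(g)-V(g')|^2\lesssim K\{N(g)+N(g')\}|g-g'|^2 .
\]
So Lemma \ref{lem:div} applies on $\mathcal E=\{N\le2^i\}$ with $v=C\sqrt{K2^i}$.

\emph{Part (a).} Let $s_0=\log(|\mathcal L|/\delta)$. For each $\lambda\in\mathcal L$ and $i\ge0$, apply the lemma with $s=s_0+3(i+1)$ to $w^2$ and to $f_u$, $u\in2^{-i}\mathbb Z\cap[0,1]$. The failure probabilities sum to less than $\delta$. Off these events, take the least $i$ with $N\le2^i$. For each of the functions used,
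\[
\Bigl|\sum(f_j-\bar f_j)\Bigr|\lesssim\Delta:=\sqrt{K(1+N)}\,\{s_0+\log(2+N)\}.
\]
The choice $w^2$ gives $N\lesssim\Pi+\Delta$, and $f_1$ gives $|\Pi-R|\lesssim\Delta$. The functions $f_u$ then give $D_J\lesssim\Delta$, since interpolation in $u$ costs at most $R2^{-i}\le1$.

From $N\lesssim R+\Delta$ we get $1+N\lesssim1+R+K\{s_0+\log(2+N)\}^2$. Hence $\log(2+N)\lesssim s_0+\log(2+R+K)$. If $K\ge R$, then \eqref{eq:gauss} is trivial. Otherwise $s_0+\log(2+N)\lesssim\ell$ and $N\lesssim R+K\ell^2$, which gives \eqref{eq:gauss}.

\emph{Part (b).} We may assume $K<p$. With probability at least $1-\delta/2$, nothing is selected beyond $\Lambda=\|X^T\mu\|_\infty+\sqrt{2\log(4p/\delta)}$. Let $t,t'$ be the fits without variable $j$ at penalties $\lambda,\lambda'$. The KKT conditions give $|X(t-t')|^2\le|\lambda-\lambda'|\,\|t-t'\|_1$. Also $\|t-t'\|_1\le p\sqrt\nu\,|X(t-t')|$. So $A_j$ and $\sigma_j\lambda$ are $p\nu$-Lipschitz in $\lambda$.

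Put $\tau=1/\{p(1+\sqrt\nu\Lambda)\}$ and take a grid in $(0,\Lambda]$ of mesh $\tau/(2p\nu)$. Its logarithmic size is $O(\ell)$. Repeat part (a) on this grid with $\delta/2$, adding $h_\tau$ to the list of functions. At each grid point $\lambda'$, both $D_J(\lambda')$ and $\sum h_{\tau,j}$ are then $O(\ell\sqrt{KR_J(\lambda')}+K\ell^2)$.

Move from $\lambda'$ to a penalty $\lambda$ within one mesh. Only variables with $h_{\tau,j}=1$ can change their selection status. By \eqref{eq:facts}, each pivot moves by $O(1/p)$. Thus
\[
D_J(\lambda)+|R_J(\lambda)-R_J(\lambda')|\lesssim\ell\sqrt{KR_J(\lambda')}+K\ell^2 .
\]
This implies $R_J(\lambda')\lesssim R_J(\lambda)+K\ell^2$, and (b) follows. \qed

\medskip
\emph{Result \ref{res:cond}.} Let $J$ be the part of $\mathcal B$ that undercovers, or the part that overcovers. This set is not random, and $\gamma\,\E R_J\le2\E D_J$ at $\hat\lambda$. Apply part (a) for every $\delta$. It shows that \eqref{eq:gauss} holds with $\ell=s^*+\log(2+R_J)$, for a random $s^*\ge0$ with $\P(s^*>\log|\mathcal L|+s)\le e^{-s}$. Consequently
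\[
2D_J\le\frac\gamma4R_J+\frac{CK}\gamma\{s^{*2}+\log^2(2+R_J)\}\le\frac\gamma2R_J+\frac{C'K}\gamma\{s^{*2}+\log^2(2K/\gamma)\}.
\]
Take expectations and rearrange. \qed

\subsection*{Proof of Result \ref{res:main}}

Put
\[
m=1/\ell,\quad\varepsilon=n^{-1/4},\quad B=I-H,\quad Y=H\theta+S,\quad\Rem(t)=\nabla L(t)-(Ht-Y).
\]
As before let $\sigma_j^2=\Omega_{jj}\in[1,\kappa]$. Now set $v_j=\Omega e_j/\sigma_j$ and $\xi_j=v_j^TS$. Both $\varepsilon\sqrt k$ and $\sqrt k/(\varepsilon\sqrt n)$ equal $(k/\sqrt n)^{1/2}$, so both are negligible.

In Steps 1, 3 and 6 we work on the event that (B) and (C) hold and $\|S\|_\infty\vee\max_j|\xi_j|\le\ell$. By Bernstein's inequality it has probability $1-O(1/n)$. On this event, integrating the Hessian gives
\begin{equation}
|\Rem(t)_I|\ \text{is negligible, uniformly over}\ |I|\vee\|t-\theta\|_0\le k\cdot\pl,\ \ |t-\theta|\le\sqrt k\cdot\pl. \label{eq:rem}
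\end{equation}

\paragraph{Step 1: the debiased estimator.}
Let $I=\supp\hat t_0\cup\supp\theta$, and let $d$ be supported on $I$ with $|d|=C\ell\sqrt k$. By \eqref{eq:rem}, moving from $\theta$ to $\theta+d$ increases the objective at $\lambda_0$ by at least $|d|^2/(2\kappa)-4\ell\sqrt k|d|$. This is positive for large $C$. By convexity, $|\hat t_0-\theta|\lesssim\ell\sqrt k$.

Split any vectors $u,v$ into blocks of $k$ entries in decreasing order of magnitude. Then (C) gives
\[
|u^T(\hat H-H)v|\le\pl\cdot\sqrt{k/n}\,(|u|+\|u\|_1/\sqrt k)(|v|+\|v\|_1/\sqrt k).
\]
Let $\omega=\Omega e_j$, which is feasible and $k$-sparse. Put $d=\hat\omega_j-\omega$ and $\lambda_1=k^{-1/2}n^{-1/4}$. Optimality of $\hat\omega_j$ gives
\[
\tfrac12d^T\hat Hd+d^T(\hat H-H)\omega\le\lambda_1(2\sqrt k|d|-\|d\|_1).
\]
We have $\|d\|_1\le2\ell\sqrt k$ and $\pl/\sqrt n=o(\lambda_1)$. Therefore $|d|^2/(4\kappa)+\lambda_1\|d\|_1/2\le3\lambda_1\sqrt k|d|$. So $\|d\|_1\lesssim k\lambda_1$, which is negligible. Finally,
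\[
Z_j-\theta_j-\sigma_j\xi_j=-d^T\nabla L(\hat t_0)-\omega^T\Rem(\hat t_0),\qquad\|\nabla L(\hat t_0)\|_\infty\le\ell .
\]
Hence
\begin{equation}
\max_j\{|Z_j-\theta_j-\sigma_j\xi_j|+|\hat\sigma_j-\sigma_j|\}\ \text{is negligible.} \label{eq:debias}
\end{equation}

\paragraph{Step 2: a smoothed quadratic lasso.}
Fix $\lambda'\in[m,\ell+1]$. Let $\eta$ be the odd function with $\eta(0)=0$ and $\eta'(x)=\min\{1,(|x|-\lambda')_+/\varepsilon\}$. It vanishes exactly on $[-\lambda',\lambda']$ and is within $\varepsilon/2$ of soft thresholding. Its derivative is $1/\varepsilon$-Lipschitz. Apply $\eta$ coordinatewise, and let $\eta^j$ be the same map with its $j$th coordinate replaced by zero. Since $\|B\|\le1-1/\kappa$, the equations
\[
x=B\eta(x)+Y,\qquad x^j=B\eta^j(x^j)+Y
\]
have unique solutions. These are continuously differentiable and $\kappa$-Lipschitz in $Y$. Put
\[
t=\eta(x),\qquad\tilde T_j=(x^j)_j,\qquad A_j=\sigma_j\tilde T_j-\xi_j,\qquad c_j=\sigma_j\lambda' .
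\]
The vector $\eta^j(x^j)$ does not depend on $Y_j$. So $\tilde T_j$ has slope one in $Y_j$, and \emph{$A_j$ does not depend on $S_j$}. By uniqueness, if $|x_j|\le\lambda'$ or $|\tilde T_j|\le\lambda'$, then $x=x^j$.

We need a comparison inequality. Let $x=B\eta_1(x)+Y$ and $x'=B\eta_2(x')+Y'$, where $\eta_2$ is coordinatewise $1$-Lipschitz. Let $I$ contain the supports of $\eta_2(x)$ and $\eta_2(x')$, and put $d_0=|\eta_2(x)-\eta_1(x)|$. Then
\[
|\eta_2(x')-\eta_1(x)|\le|(x'-x)_I|+d_0\le(1-1/\kappa)|\eta_2(x')-\eta_1(x)|+|(Y'-Y)_I|+d_0 .
\]
Consequently
\begin{equation}
|\eta_2(x')-\eta_1(x)|\le\kappa\{|(Y'-Y)_I|+d_0\},\qquad|(x'-x)_I|\le2\kappa\{|(Y'-Y)_I|+d_0\}. \label{eq:comp}
\end{equation}
Suppose further that $|x'_l-x_l|\ge\mu$ on $I\setminus I_0$, and that $Y'-Y=Y^{(1)}+Y^{(2)}$ with $\|Y^{(1)}\|_\infty\le\mu/(4\kappa)$. Then $\mu|I\setminus I_0|^{1/2}\le\mu|I|^{1/2}/2+2\kappa(|Y^{(2)}|+d_0)$, so
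\begin{equation}
|I|\lesssim|I_0|+(|Y^{(2)}|+d_0)^2/\mu^2. \label{eq:count}
\end{equation}
Write $n_\mu(x)=\#\{l:|x_l|>\lambda'-\mu\}$. If $\eta_1=\eta$ and $\eta_2$ is $\eta$ or $\eta^j$, then $d_0$ is $0$ or $|t_j|$, and \eqref{eq:count} gives
\begin{equation}
n_\mu(x')\lesssim n_{2\mu}(x)+(|Y^{(2)}|+d_0)^2/\mu^2. \label{eq:sparse}
\end{equation}
Applying \eqref{eq:comp} to $x$ and $x^j$, in both orders, also gives
\begin{equation}
|t_j|\le\kappa|\tilde T_j|,\qquad|\tilde T_j|\le\lambda'+1+2\kappa|t_j| . \label{eq:two}
\end{equation}

\paragraph{Step 3: comparison with the actual lasso.}
Let $\lambda$ be admissible, and round it up to a multiple $\lambda'$ of $1/n$. The vector $x_0=\hat t_0-\nabla L(\hat t_0)$ solves the fixed point equation with soft thresholding at $\lambda_0$ and with data $Y-\Rem(\hat t_0)$. Compare it with $x$ using \eqref{eq:count}, taking
\[
I_0=\supp\hat t_0,\quad I=I_0\cup\{l:|x_l|>\lambda'-m/2\},\quad\mu=(\lambda'-\lambda_0)/2 .
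\]
Here $d_0\le(2\mu+\varepsilon)\sqrt k$, so
\begin{equation}
n_{m/2}(x)\lesssim k. \label{eq:start}
\end{equation}

Next let $|\tau|\le\ell^2$ and $Y'=Y-\tau e_j$. Let $x'=B\eta(x')+Y'$ and $t'=\eta(x')$. We claim that every minimizer $\hat t$ of $L(t)+\tau t_j+\lambda\|t\|_1$ satisfies
\begin{equation}
\|\hat x-x'\|_\infty\ \text{is negligible, where}\ \hat x=\hat t-\nabla L(\hat t)-\tau e_j, \label{eq:wit}
\end{equation}
and that a minimizer exists. We use a primal--dual witness argument, as in \citet{wain}.

Put $I=\supp\theta\cup\{l:|x'_l|>\lambda'-m/4\}$. By \eqref{eq:sparse} and \eqref{eq:start}, $|I|\le k\cdot\pl$. Each entry of $Y'-Ht'=x'-t'$ is within $\varepsilon$ of the corresponding entry of a subgradient of $\lambda\|\cdot\|_1$ at $t'$. In particular $\|H(t'-\theta)\|_\infty\lesssim\ell^2$. As $t'-\theta$ is supported on $I$, this gives $|t'-\theta|\le\sqrt k\cdot\pl$.

For $d$ supported on $I$ with $|d|\le1$, it follows from \eqref{eq:rem} that moving from $t'$ to $t'+d$ increases the objective by at least $|d|^2/(2\kappa)-\delta_n|d|$. Here $\delta_n$ is negligible and includes the term $\varepsilon\sqrt{|I|}$. By convexity the problem restricted to $I$ has a minimizer, and every such minimizer $\hat t$ is within a negligible distance of $t'$. Then $\hat x-x'=B(\hat t-t')-\Rem(\hat t)$ has negligible entries, and so $|\hat x_l|<\lambda$ outside $I$. Thus $\hat t$ is a global minimizer. Since the gradient is constant on the solution set, all global minimizers are supported on $I$. This proves \eqref{eq:wit}.

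If $|\tilde T_j|\le\ell^2$, take $\tau=\tilde T_j$. Then $x'_j=0$, so $\hat x_j$ is negligible. Hence $\hat t_j=0$ and $T_j(\lambda)-\tau=\hat x_j$. If instead $|T_j(\lambda)|\le\ell^2$, take $\tau=T_j(\lambda)$ and $\hat t=\hat t^{(j)}$. Then $\hat x_j=0$, so $x'_j$ is negligible and equals $\tilde T_j-\tau$. In summary, either $T_j(\lambda)-\tilde T_j$ is negligible, or both scores exceed $\ell^2$ in absolute value.

Let $a_j=\psi(A_j)$. Here $\psi$ is smooth, odd and nondecreasing, with bounded first and second derivatives. It is the identity on $[0,\ell^{3/2}]$ and is constant beyond $2\ell^{3/2}$. When $|a|\ge\ell^{3/2}/2$ and $|\xi|+c\lesssim\ell$, we have $\xi\in\mathcal S_a$ and $U(\xi,a,c)-\Phi(\xi)$ is negligible. Together with \eqref{eq:facts} and \eqref{eq:debias}, this shows that, uniformly in $j$ and admissible $\lambda$,
\begin{equation}
\begin{gathered}
U_j(\lambda)-U(\xi_j,a_j,c_j)\ \text{is negligible, and}\\
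1\{j\in\hat M(\lambda)\}=1\{|\xi_j+a_j|>c_j\}\ \text{unless $|\xi_j+a_j|-c_j$ is negligible.}
\end{gathered} \label{eq:transfer}
\end{equation}

\paragraph{Step 4: removing one observation.}
In this step and the next, $\lambda'$ is nonrandom. Collect the $\xi_j$, $a_j$ and $x_l$ in a vector $\mathbf y(S)$. Each coordinate is continuously differentiable and $O(1)$-Lipschitz in $S$. With $\varsigma$ the logistic function, define a smooth count
\[
Q=\sum_{l=1}^p\sum_\pm\varsigma\bigl(\ell^3(\pm x_l-\lambda'+m/4)\bigr),\qquad\text{so that}\quad\tfrac12n_{m/4}(x)\le Q\le2n_{m/2}(x)+1 .
\]
Put $z=s_1/\sqrt n$, $S^\circ=S-z$ and $\delta_1=\ell^{10}/\sqrt n$. Let $\mathcal G$ be the event that $\max_j|\xi_j(S^\circ)|\le\ell^{10}$ and that $\delta_1$ bounds the absolute value of each $z_l$, each $v_j^Tz$, and each coordinate of $\nabla x(S^\circ)z$ and $\nabla x^j(S^\circ)z$. These are $O(p^2)$ linear forms in $z$, whose coefficient vectors have bounded norm and are independent of $z$. Hence $\P(\mathcal G^c)\lesssim p^2e^{-c\ell^{10}}$ for some $c>0$.

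We claim that on $\mathcal G$, if $Q<2k\ell$ at $S$ or at $S^\circ$, then
\begin{equation}
\|\mathbf y(S)-\mathbf y(S^\circ)\|_\infty\lesssim\delta_1,\qquad
\|\mathbf y(S)-\mathbf y(S^\circ)-\nabla\mathbf y(S^\circ)z\|_\infty\le\pl\cdot\frac{\sqrt k}{\varepsilon n}. \label{eq:loo}
\end{equation}
By \eqref{eq:sparse}, $x^\circ=x(S^\circ)$ has $n_{m/8}(x^\circ)\le k'$ for some $k'=k\cdot\pl$. For $0\le s\le1$ put $d(s)=x(S^\circ+sz)-x^\circ$, and let $P=\operatorname{diag}\eta'(x^\circ)$. The fixed point equation gives
\[
d(s)=s\nabla x(S^\circ)z+(I-BP)^{-1}B\{\eta(x^\circ+d(s))-\eta(x^\circ)-Pd(s)\}.
\]
As long as $\|d(s)\|_\infty\le2\delta_1$, the vector in braces has at most $k'$ nonzero entries, each at most $2\delta_1^2/\varepsilon$. The last term then has norm at most $2\kappa\sqrt{k'}\delta_1^2/\varepsilon=o(\delta_1)$. By continuity, $\|d(s)\|_\infty<2\delta_1$ for all $s\le1$. This proves \eqref{eq:loo} for the coordinates $x_l$. For the $\xi_j$ it is trivial.

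If $|\tilde T_j(S^\circ)|\le\ell^{11}$, then \eqref{eq:two} and \eqref{eq:sparse} give $n_{m/16}(x^j(S^\circ))\le k\cdot\pl$. The same argument then applies to $x^j$, and hence to $a_j$. If $|\tilde T_j(S^\circ)|>\ell^{11}$, then \eqref{eq:two} and the bound on $d(s)$ give $|\tilde T_j|\gtrsim\ell^{11}$ on the whole segment from $S^\circ$ to $S$. So $a_j$ is constant near that segment, and the claim holds for it too.

\paragraph{Step 5: concentration.}
We bound a moment generating function by Stein's method, in the spirit of \citet{chatt}. Let $\varrho=\ell^{-3}$. A star denotes convolution in $(\xi,a)$ with a smooth probability kernel, rescaled to the ball of radius $\varrho$. Let $f$ be one of $w^*$, $f_u^*$ and $h_{5\varrho}^*$.

Since $c_j\lesssim\ell$, the function $\log w$ is $O(\ell)$-Lipschitz. So $w^*\asymp w$, $0\le f\lesssim w$ and $\bar f\lesssim\ell w$. All derivatives of $f$ and $\bar f$ of order at most two are bounded by $\pl\cdot w$. By \eqref{eq:facts} and the integrals in \eqref{eq:stein}, $(1+|\xi|)|\partial_a^iF|\le\pl\cdot w$ for $i\le2$. Stein's equation then bounds the first derivatives of $F$ by $\pl\cdot w$, and the second derivatives by $\pl\cdot(1+|\xi|)w$.

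A subscript $j$ now means evaluation at $(\xi_j,a_j)$ with $c=c_j$, and sums run over $J$. Let $\chi=\chi_0(Q/(k\ell))$, where $\chi_0$ is smooth, takes values in $[0,1]$, equals one on $[0,1]$ and vanishes on $[2,\infty)$. For $N_0\ge1$ to be chosen and $|r|\le\ell^7$, define
\[
W=\sum(f_j-\bar f_j),\quad N=N_0+\sum w_j^*,\quad\Upsilon=\frac{\chi W}N,\quad\Psi=\frac{\chi e^{r\Upsilon}}N,\quad\mathcal M(r)=\E e^{r\Upsilon}.
\]
Then $|\Upsilon|\lesssim\ell$. By \eqref{eq:stein},
\begin{equation}
\mathcal M'(r)=\E[W\Psi]=\sum\E[(\partial_\xi F_j)\Psi-\xi_jF_j\Psi]. \label{eq:mgf}
\end{equation}

Regard these quantities as functions of $\mathbf y$. Measure a first or second derivative by the sum of the absolute values of all its entries. The derivatives of $W$ and $N$ are then at most $\pl\cdot N$, and those of $Q$ are at most $\pl\cdot Q$. Hence the derivatives of $\chi$ and $\Upsilon$ are at most $\pl$, and those of $\Psi$ are at most $\pl\cdot e^{r\Upsilon}/N$. The powers of $\ell$ here are absolute and do not depend on $N_0$.

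Put $\Gamma_j=w_je^{r\Upsilon}/N$, so that $\sum\Gamma_j\lesssim e^{r\Upsilon}$. A negligible change of $\mathbf y$ in supremum norm changes $\Gamma_j$ and $e^{r\Upsilon}$ by bounded factors. For $|\xi_j|\le2\ell^{10}$, the first two derivatives of $G_j=F_j\Psi$ are at most $\pl\cdot\Gamma_j$. So is the first derivative of $(\partial_\xi F_j)\Psi$.

By exchangeability, and because $z$ is centered and independent of $S^\circ$,
\[
\E[\xi_jG_j(S)]=n\,\E\bigl[v_j^Tz\,\{G_j(S)-G_j(S^\circ)\}\bigr].
\]
Work on $\mathcal G$. If $Q\ge2k\ell$ at both $S$ and $S^\circ$, then $\Upsilon$, $\Psi$ and $\nabla\Psi$ vanish at both points. Otherwise \eqref{eq:loo} applies. In either case,
\[
|G_j(S)-G_j(S^\circ)-z^T\nabla G_j(S^\circ)|\le\pl\cdot\Gamma_j(S)\sqrt k/(\varepsilon n),
\]
where the gradient is now taken in $S$. Multiplying by $n|v_j^Tz|\le n\delta_1$ leaves a negligible multiple of $\Gamma_j(S)$.

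The event $\mathcal G^c$ contributes at most $e^{-\ell^9}$ to each expectation here and below. This follows from the Cauchy--Schwarz inequality, since $|r\Upsilon|\lesssim\ell^8$ and the other factors have moments polynomial in $np$. These contributions are negligible relative to $\mathcal M(r)\ge e^{-C\ell^8}$, even after summing over $j$.

For the linear term, $n\E[zz^T]v_j=Hv_j=e_j/\sigma_j$. Write $\partial_j=\sigma_j^{-1}\partial/\partial S_j$. Then $\partial_j\xi_j=1$ and $\partial_ja_j=0$, so
\[
n\,\E[v_j^Tz\,z^T\nabla G_j(S^\circ)]=\E\bigl[\{(\partial_\xi F_j)\Psi+F_j\partial_j\Psi\}(S^\circ)\bigr].
\]
By \eqref{eq:loo}, on $\mathcal G$ the values of $(\partial_\xi F_j)\Psi$ at $S^\circ$ and at $S$ differ by a negligible multiple of $\Gamma_j(S)$. Substituting in \eqref{eq:mgf} gives
\[
|\mathcal M'(r)|\le\E\Bigl|\sum F_j\partial_j\Psi\Bigr|(S^\circ)+\delta_n\mathcal M(r),
\]
with $\delta_n$ negligible. Now $\sum F_j^2\le\pl\cdot N$. Also $|\nabla\Psi|\le\pl\cdot e^{r\Upsilon}/N$, because each coordinate of $\mathbf y$ is $O(1)$-Lipschitz. Finally $e^{r\Upsilon(S^\circ)}\lesssim e^{r\Upsilon(S)}$ on $\mathcal G$. The first term on the right is therefore at most $\pl\cdot N_0^{-1/2}\mathcal M(r)$.

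Take $N_0$ to be a sufficiently large absolute power of $\ell$. Then $|(\log\mathcal M)'|\le\ell^{-5}$ on $[-\ell^7,\ell^7]$, so $\mathcal M(\pm\ell^7)\le e^{\ell^2}$. By Markov's inequality,
\begin{equation}
\P\{Q\le k\ell,\ |W|>\ell^{-4}N\}\le2e^{\ell^2-\ell^3}. \label{eq:conc}
\end{equation}

\paragraph{Step 6: conclusion.}
Take a union of \eqref{eq:conc} over the multiples $\lambda'$ of $1/n$ in $[m,\ell+1]$, and over $w^*$, $h^*_{5\varrho}$ and $f_u^*$. Here $u$ runs over a grid of mesh at most $\ell^{-2}$ that contains $0$ and $1$. The total probability is $O(1/n)$. For admissible $\lambda$, \eqref{eq:start} gives $Q\le k\ell$. So $|W|\le\ell^{-4}N$ for all of these functions.

We next compute their Gaussian means. A shift of size $\varrho$ in $(\xi,a)$ changes the mean of $f_u$ by $O(\varrho\varphi(b))$. The mean of any such shift of $h_{5\varrho}$ is also $O(\varrho\varphi(b))$. Since $\varphi(b)\lesssim\ell\pi$, and by \eqref{eq:facts},
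\[
\overline{f_u^*}=u\pi+O(\ell^{-2}\pi),\qquad\overline{h^*_{5\varrho}}\lesssim\ell^{-2}\pi,\qquad\overline{w^*}\lesssim\ell^2\pi .
\]
Let $\Pi=\sum\pi_j$. The choice $f=w^*$ gives $N\lesssim N_0+\ell^2\Pi$.

We have $h^*_{5\varrho}=1$ whenever $||\xi+a|-c|\le3\varrho$. Elsewhere, the ball of radius $\varrho$ about $(\xi,a)$ lies on one side of the selection boundary. On that ball $U$ varies by $O(\ell^{-2})$. So \eqref{eq:transfer} gives
\[
f^*_{u_-,j}-h^*_{5\varrho,j}\le1\{j\in\hat M(\lambda),\ U_j(\lambda)\le u\}\le f^*_{u_+,j}+h^*_{5\varrho,j}
\]
for grid values $u_\pm=u\pm O(\ell^{-2})$. Here $f_u^*$ is read as $0$ for $u<0$ and as $f_1^*$ for $u>1$. Summing over $J$ gives, uniformly in $u$,
\[
\#\{j\in J\cap\hat M(\lambda):U_j(\lambda)\le u\}=u\Pi+O(\ell^{-2}\Pi+N_0).
\]
At $u=1$ this reads $R_J(\lambda)=\Pi+O(\ell^{-2}\Pi+N_0)$. Hence $D_J(\lambda)\lesssim\ell^{-2}R_J(\lambda)+N_0$, which proves the result. \qed

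\begin{thebibliography}{99}
\bibitem[Bellec and Zhang(2021)]{BZ} Bellec, P. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.} 49.
\bibitem[Berk et al.(2013)]{berk} Berk, R., Brown, L., Buja, A., Zhang, K. and Zhao, L. (2013). Valid post-selection inference. \emph{Ann. Statist.} 41.
\bibitem[Celentano et al.(2023)]{CMW} Celentano, M., Montanari, A. and Wei, Y. (2023). The Lasso with general Gaussian designs with applications to hypothesis testing. \emph{Ann. Statist.} 51.
\bibitem[Chatterjee(2007)]{chatt} Chatterjee, S. (2007). Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} 138.
\bibitem[Chen et al.(2026)]{chen} Chen, F., Chewi, S., Lu, J. and Zhang, M. S. (2026). Sharp Gaussian divergence and Bernstein--Markov inequalities. arXiv:2609.32851.
\bibitem[Duy and Takeuchi(2021)]{duy} Duy, V. N. L. and Takeuchi, I. (2021). Parametric programming approach for more powerful and general lasso selective inference. \emph{AISTATS}.
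\bibitem[He and Liu(2026)]{he} He, J. and Liu, S. (2026). Pseudo-marginal sampling for selective inference. arXiv:2611.13492.
\bibitem[Javanmard and Montanari(2014)]{JM} Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15.
\bibitem[Lee et al.(2016)]{lee} Lee, J., Sun, D., Sun, Y. and Taylor, J. (2016). Exact post-selection inference, with application to the lasso. \emph{Ann. Statist.} 44.
\bibitem[Liu et al.(2018)]{LMT} Liu, K., Markovic, J. and Tibshirani, R. (2018). More powerful post-selection inference, with application to the Lasso. arXiv:1801.09037.
\bibitem[Loftus(2015)]{loftus} Loftus, J. (2015). Selective inference after cross-validation. arXiv:1511.08866.
\bibitem[Markovic et al.(2017)]{markovic} Markovic, J., Xia, L. and Taylor, J. (2017). Unifying approach to selective inference with applications to cross-validation. arXiv:1703.06559.
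\bibitem[Miolane and Montanari(2021)]{MM} Miolane, L. and Montanari, A. (2021). The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning. \emph{Ann. Statist.} 49.
\bibitem[Ota(2026)]{ota} Ota, H. (2026). Poisson geometry of selective inference in proportional dimensions. arXiv:2612.41785.
\bibitem[Perry et al.(2026)]{perry} Perry, R., Panigrahi, S. and Witten, D. (2026). Post-selection inference for penalized M-estimators via score thinning. arXiv:2601.13514.
\bibitem[Shen et al.(2026)]{shen} Shen, Q., Gregory, K. and Huang, X. (2026). Post-selection inference in generalized linear models via parametric programming. arXiv:2603.24875.
\bibitem[Taylor and Tibshirani(2016)]{TT} Taylor, J. and Tibshirani, R. (2016). Post-selection inference for $\ell_1$-penalized likelihood models. arXiv:1602.07358.
\bibitem[Tian and Taylor(2018)]{tian} Tian, X. and Taylor, J. (2018). Selective inference with a randomized response. \emph{Ann. Statist.} 46.
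\bibitem[van de Geer et al.(2014)]{vdg} van de Geer, S., B\"uhlmann, P., Ritov, Y. and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. \emph{Ann. Statist.} 42.
\bibitem[Vershynin(2012)]{versh} Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, Cambridge University Press.
\bibitem[Wainwright(2009)]{wain} Wainwright, M. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \emph{IEEE Trans. Inform. Theory} 55.
\bibitem[Xu et al.(2024)]{xu} Xu, Z., Wang, R. and Ramdas, A. (2024). Post-selection inference for e-value based confidence intervals. \emph{Electron. J. Stat.} 18.
\bibitem[Zhang and Zhang(2014)]{zhang} Zhang, C.-H. and Zhang, S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B} 76.
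\end{thebibliography}

\end{document}
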